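\documentclass[reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\mathrm{id}}

\title{Determinantal quartics of normal matrices and common permutation weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two normal matrices of order four define a plane quartic through their eight eigenvalues. We show that, modulo a cubic through these points, the quartic is a convex combination of the $24$ products of lines that match one spectrum with the other. Thus one set of permutation weights serves a whole curve of determinants, although by an example of Drury no set serves them all. The proof rests on a criterion for arbitrary linear combinations of squared minors of a unitary matrix: the minimum is attained at a permutation unless a certain quadratic form in nine variables is nondegenerate. The Marcus--de Oliveira conjecture in order four, for which Zheng recently announced a proof, is a special case of this criterion.
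\end{abstract}

\section{Introduction}

Let $A$ and $B$ be normal $n\times n$ matrices with eigenvalues $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Marcus \cite{Marcus} and de Oliveira \cite{Oliveira} conjectured that
\begin{equation}\label{mdo}
\det(A+B)\in\operatorname{conv}\Big\{\prod_i(a_i+b_{\sigma(i)}):\sigma\in S_n\Big\}.
\end{equation}
Fiedler \cite{Fiedler} proved this for Hermitian matrices, and Bebiano, Merikoski and da Provid\^encia \cite{BMP} proved it for $n=3$. Drury \cite{Drury06} treated two spectra on circles. In 2026 Huang \cite{Huang} showed that one spectrum on a circle or line is enough, Zheng \cite{Zheng} announced a proof for $n=4$, and Asiryan \cite{Asiryan} gave a separate proof for real normal matrices of order four.

A stronger problem is to represent many determinants by the same convex weights. Merikoski and Virtanen \cite{MV} asked for weights that depend only on the eigenvectors, and Drury \cite{Drury92a} showed that these need not exist when $n=4$. He also proved that for Hermitian matrices one set of weights represents $\det(t+A+B)$ for every $t$ \cite{Drury92b}. In order four, we extend this to a family of determinants attached to normal matrices. We identify $\C$ with $\R^2$ and write $\Re A=\frac{A+A^*}{2}$ and $\Im A=\frac{A-A^*}{2i}$. From now on $n=4$.

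\begin{definition}
The \emph{determinantal quartic} of $A$ and $B$ is
\[f_{A,B}(\xi,\eta)=\det\big((\Re A-\xi)(\Im B-\eta)-(\Im A-\eta)(\Re B-\xi)\big).\]
Let $L_{ij}=(\Re a_i-\xi)(\Im b_j-\eta)-(\Im a_i-\eta)(\Re b_j-\xi)$, an affine function vanishing at $a_i$ and $b_j$. For $\sigma\in S_4$, put $f_\sigma=\prod_iL_{i\sigma(i)}$.
\end{definition}

Any eight points lie on a cubic, which can be taken smooth when the points are general. Our main theorem compares $f_{A,B}$ with the $f_\sigma$ along such a curve.

\begin{theorem}\label{main}
Let $A,B\in\C^{4\times4}$ be normal. Let $g\in\R[\xi,\eta]$ have degree at most three and vanish, with nonzero gradient, at each eigenvalue of $A$ and $B$. Then there are weights $\lambda_\sigma\ge0$ with sum $1$ and a real affine function $\ell$ such that
\[f_{A,B}=\sum_{\sigma\in S_4}\lambda_\sigma f_\sigma+\ell g.\]
\end{theorem}

\begin{corollary}\label{conic}
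If the eight eigenvalues are smooth points of a real conic, then there are convex weights $\lambda_\sigma$ such that, for all $s,t\in\C$,
\[\det\big(s\,\Re(A-B)+t\,\Im(A-B)\big)=\sum_\sigma\lambda_\sigma\prod_i\big(s\,\Re(a_i-b_{\sigma(i)})+t\,\Im(a_i-b_{\sigma(i)})\big).\]
\end{corollary}

\begin{proof}
Take $g$ of degree two in Theorem \ref{main} and compare the terms of degree four.
\end{proof}

Drury's theorem on characteristic polynomials, in order four, is the case of two spectra on two parallel lines.

We deduce Theorem \ref{main} from a statement about unitary matrices. For $U\in U(4)$, put $\mu(\sigma)=\sgn(\sigma)\prod_iu_{i\sigma(i)}/\det U$. Jacobi's identity for complementary minors gives the formula
\begin{equation}\label{minors}
\sum_{\sigma(I)=J}\mu(\sigma)=|\det U[I,J]|^2
\end{equation}
of \cite{MV}. Call a function on $S_4$ \emph{additive} if it has the form $K(\sigma)=\sum_iK_{i\sigma(i)}$. The real additive functions form a space of dimension $10$.

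\begin{definition}
A \emph{Saxl function} \cite{Drury04} is a real linear combination $y$ of the indicator functions of the sets $\{\sigma:\sigma(I)=J\}$. We write $y(U)=\sum_\sigma\mu(\sigma)y(\sigma)$ for the corresponding combination of squared minors. For additive $K$, put
\[q_y(K)=-\sum_{\sigma\in S_4}\sgn(\sigma)\,y(\sigma)\,K(\sigma)^2.\]
\end{definition}

We will see that $q_y$ is a quadratic form on the nine-dimensional space of additive functions modulo constants.

\begin{theorem}\label{criterion}
Let $y$ be a Saxl function. If $y(U)<\min_\sigma y(\sigma)$ for some $U\in U(4)$, then $q_y$ is nondegenerate, of signature $(5,4)$ or $(4,5)$.
\end{theorem}

The inclusion \eqref{mdo} for $n=4$ follows in a few lines (Corollary \ref{four}), and we claim no priority for it. We know \cite{Zheng} only through the accounts in \cite{Asiryan,Huang}. According to \cite{Asiryan}, that proof reduces to real orthogonal matrices, as ours does, and then studies six permutation products on a supporting line.

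In Section \ref{coords} we choose coordinates for Saxl functions. Section \ref{prereq} derives the equations satisfied at a minimizing unitary matrix and finds four negative directions for $q_y$. We find five positive directions in Section \ref{sparse} when few coordinates are nonzero, and in Section \ref{general} in general. Theorem \ref{main} is proved in Section \ref{quartics}, and the last section lists what remains open.

\section{Saxl Functions and a Change of Coordinates}\label{coords}

Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$. Let $\tau_{ij}$ be the transposition that \emph{fixes} $i$ and $j$, and let $\delta_{ij}=\delta_{kl}=(ij)(kl)$. Put
\[\beta_1=(234),\quad\beta_2=(143),\quad\beta_3=(124),\quad\beta_4=(132),\qquad\alpha_i=\beta_i^{-1}.\]
The following relations hold among permutation matrices. The first one defines the six $4$-cycles $\gamma_{ij}$.
\begin{equation}\label{rel}
\begin{gathered}
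\gamma_{ij}+\tau_{ij}=\beta_i+\beta_j,\qquad\gamma_{kl}+\tau_{ij}=\alpha_i+\alpha_j,\qquad\delta_{ij}+\id=\tau_{ij}+\tau_{kl},\\
\alpha_i+\beta_i+\id=\sum_{j\neq i}\tau_{ij},\qquad\sum_{i<j}\tau_{ij}-2\,\id=\sum_i\beta_i=\sum_i\alpha_i.
\end{gathered}
\end{equation}
Additive functions satisfy these relations, and $\mu$ satisfies them multiplicatively. By a \emph{coset} we mean one of the sixteen sets obtained by prescribing one value of $\sigma$. They are
\[C_i=\{\beta_i,\alpha_i,\id;\ \tau_{ij},\tau_{ik},\tau_{il}\},\qquad C_{ij}=\{\beta_i,\alpha_j,\delta_{ij};\ \tau_{ij},\gamma_{ik},\gamma_{il}\},\]
with the even permutations listed first.

Let $\V$ be the space of real functions $y$ with $\sum_{\sigma\in C}\sgn(\sigma)y(\sigma)=0$ for every coset $C$. Its orthogonal complement is $\{\sgn\cdot K: K\text{ additive}\}$, so $\dim\V=14$. It contains every Saxl function. Consider the thirteen sets
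\[C_i,\qquad\{\id,\tau_{ij},\tau_{kl},\delta_{ij}\},\qquad\{\tau_{ij},\beta_i,\beta_j,\gamma_{ij}\},\]
each of which has the form $\{\sigma:\sigma(I)=J\}$. The sum of their indicators is $1+3E$, where $E$ equals $2$ at $\id$, equals $1$ at each $\tau_{ij}$ and $\beta_i$, and vanishes elsewhere. These indicators and $E$ are independent, so $\V$ is exactly the space of Saxl functions. This basis is dual to Holden's fourteen-term identity, see \cite[Section 3.2]{Asiryan}.

The coordinates of $y\in\V$ in this basis are the coefficient $e$ of $E$ and the thirteen \emph{minor coordinates}
\[\theta_i=y(\alpha_i),\qquad\kappa_{ij}=\kappa_{kl}=y(\delta_{ij}),\qquad\varphi_{ij}=y(\gamma_{ij}).\]
The other values of $y$ are
\begin{equation}\label{values}
\begin{gathered}
Y_0=y(\id)=2e+\sum_i\theta_i+\kappa_{12}+\kappa_{13}+\kappa_{14},\qquad Y_i=y(\beta_i)=e+\theta_i+\sum_{j\ne i}\varphi_{ij},\\
Y_{ij}=y(\tau_{ij})=e+\theta_i+\theta_j+\kappa_{ij}+\varphi_{ij}.
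\end{gathered}
\end{equation}
The constant $1$ has $e=-3$ and all minor coordinates equal to $1$. We may permute the indices freely, since this amounts to conjugating $U$ by a permutation matrix and possibly transposing it. A \emph{relabeling} is a substitution $\sigma\mapsto\pi\sigma\pi'$. It permutes the rows and columns of $U$ and changes $q_y$, up to equivalence, at most by a sign.

An additive $K$ lies in the kernel of $q_y$ exactly when $Ky\in\V$. So constants lie in the kernel, and $q_{y+1}=q_y$. Write
\[c=K(\id),\quad s_{ij}=K(\tau_{ij}),\quad t_{ij}=s_{ij}-c,\quad x_i=K(\beta_i),\quad u_i=K(\alpha_i).\]
By \eqref{rel}, the ten numbers $s_{ij},x_i$ are coordinates for $K$, and
\begin{equation}\label{q}
q_y(K)=e\Big(\sum s_{ij}^2-\sum x_i^2-2c^2\Big)+2\sum\varphi_{ij}(s_{ij}-x_i)(s_{ij}-x_j)-2\sum\kappa_{ij}t_{ij}t_{kl}-2\sum\theta_iH_i,
\end{equation}
with one term for each coordinate. Here, for any $l\ne i$,
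\begin{equation}\label{H}
H_i=(s_{il}-x_i)(u_i-s_{il})+t_{ij}t_{ik},\qquad u_i-s_{il}=t_{ij}+s_{ik}-x_i.
\end{equation}
Let $n_\pm(y)$ be the positive and negative indices of $q_y$. Taking $c=0$, we see that $q_E$ is $\sum s_{ij}^2-\sum x_i^2$ on the hyperplane $\sum s_{ij}=\sum x_i$. It has signature $(5,4)$.

\begin{definition}
A function $y\in\V$ is \emph{violating} if $e>0$, its minor coordinates are nonnegative, and $y(U)<0$ for some $U\in U(4)$.
\end{definition}

By \eqref{minors}, such a $U$ has $E(U)<0$, and $y$ stays violating when minor coordinates are lowered toward $0$.

\begin{example}\rm
The function $E$ is violating. Indeed $E(U)=-14/625$ for the matrix
\begin{equation}\label{U0}
U=\frac15\begin{pmatrix}1&2&2&4\\-2&1&-4&2\\-2&4&1&-2\\-4&-2&2&1\end{pmatrix},
\end{equation}
which appears, up to signs, in \cite{Asiryan}. Here $\mu$ is negative at the four $\beta_i$ and positive elsewhere.
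\end{example}

\section{Prerequisites}\label{prereq}

We first record what is special about a function whose minimum over $U(4)$ lies below all its values on $S_4$.

\begin{definition}
A function $y\in\V$ is \emph{balanced} if it is positive on $S_4$, has $e>0$, and there is $U\in O(4)$ with the following properties. The numbers $\nu_i=-\mu(\beta_i)$ are positive, $\mu$ is positive at the other twenty permutations, and
\begin{equation}\label{balance}
\sum_{\sigma\in C}\mu(\sigma)y(\sigma)=0\quad\text{for every coset }C.
\end{equation}
\end{definition}

\begin{proposition}\label{balanced}
If $y\in\V$ is positive on $S_4$ and $\min_Uy(U)=0$, then a relabeling of $y$ is balanced.
\end{proposition}

\begin{proof}
Let $U$ be a minimizer. The formula for $y(U)$ is holomorphic on $GL_4(\C)$, and $U(4)$ is a real form of this group. So all sixteen partial derivatives vanish at $U$, which gives \eqref{balance}.

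No relabeling of $U$ is block diagonal. For blocks of size at most two we would have $\mu\ge0$. On a coset, $y$ agrees with an additive function, so Birkhoff's theorem applies to a block of size three. In both cases $y(U)\ge\min_\sigma y(\sigma)>0$.

In Steps 1--4 we take $y$ generic modulo constants. Step 5 removes this assumption.

\emph{Step 1: $U$ may be taken real with no vanishing minor.}
Since $y'(U)$ is real for all $y'\in\V$, the function $K=\sgn\cdot\operatorname{Im}\mu$ is additive. By \eqref{balance} it lies in the kernel of $q_y$. This form is generically nondegenerate because $q_E$ is, so $K$ is constant. On a set $\{\sigma:\sigma(I)=J\}$ with $|I|=2$, the product of the two even values of $\mu$ equals that of the two odd values. Imaginary parts give $K|\det U[I,J]|^2=0$. Hence $\mu$ is real.

Move a nonzero term of $\det U$ to the diagonal, and multiply rows by phases to make the diagonal positive. The digraph of $U$ is strongly connected and all its cycle products are real. So a diagonal unitary similarity makes $U$ real.

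The map sending a matrix in $O(4)$ to its squared minors is an immersion at each indecomposable matrix. Indeed, a tangent vector in its kernel has $\dot u_{ij}=0$ wherever $u_{ij}\ne0$. For a zero entry, take a shortest path from row $i$ to column $j$ in the bipartite graph of $U$. The submatrix on this path is bidiagonal, with nonzero determinant and nonzero cofactor at $(i,j)$. Induction on the length of the path gives $\dot u_{ij}=0$. So the functions critical at a given indecomposable matrix have codimension $6$ in $\V$. The matrices with a vanishing minor form a set of dimension at most $5$, and a generic $y$ is critical at no indecomposable one.

\emph{Step 2: after relabeling, $U$ has the signs of \eqref{U0}.}
Up to sign changes of rows and columns, a sign pattern is a bilinear form on the even-weight subspace of $\mathbb F_2^4$. The group $S_4$ acts on this subspace as the full stabilizer of the all-ones vector. By orthogonality, neither radical contains a vector of weight two. This leaves one orbit of degenerate forms and two of nondegenerate forms. They are represented by the pattern \eqref{U0}, by this pattern with $u_{11}$ negated, and by this pattern with $u_{11}$ and $u_{22}$ negated. In each case $\det U>0$, by \eqref{minors} with $I=\{1,2\}$ and $J=\{3,4\}$.

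In the second case $\mu$ is negative on $C_1\setminus C_{12}$ and positive on $C_{12}\setminus C_1$. This contradicts \eqref{balance}.

In the third case write $|\sigma|$ for $|\mu(\sigma)|$, and let $\{i,j\}=\{1,2\}$ and $\{k,l\}=\{3,4\}$. Then $\mu$ is negative exactly at the $\tau_{ik}$, $\alpha_i$ and $\beta_k$. By \eqref{minors} and \eqref{rel}, the number
\begin{equation}\label{factor}
\frac{\big(\mu(\tau_{ik})+\mu(\beta_i)\big)\big(\mu(\tau_{ik})+\mu(\beta_k)\big)}{\mu(\tau_{ik})}
\end{equation}
is a squared minor, and so is its analogue with $\alpha$ in place of $\beta$. Hence $|\beta_i|>|\tau_{ik}|$, $|\alpha_k|>|\tau_{ik}|$ and $|\gamma_{jl}|>|\alpha_i|$. By \eqref{balance}, the $y$-weighted means of $\sgn\cdot\mu$ over the even and odd halves of a coset agree. On $C_{13}$ this forces $|\delta_{13}|<|\tau_{13}|$, so $|\id|>|\tau_{24}|$. On $C_{12}$ it forces $|\alpha_2|>|\tau_{12}|$. Thus $|\alpha_2||\beta_2||\id|>|\tau_{12}||\tau_{23}||\tau_{24}|$, contrary to \eqref{rel}.

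\emph{Step 3: we may assume $\mu(\tau_{ij})<\nu_i<\mu(\gamma_{ij})$ for all $i\ne j$.}
The expression \eqref{factor} is a squared minor for every pair of indices. So for each edge $ij$ of the complete graph $K_4$, these inequalities either hold at both ends or are reversed at both ends. For a coset containing $\beta_i$, equation \eqref{balance} and $y\in\V$ give
\begin{equation}\label{both}
\sum_{\sigma\text{ odd}}(\nu_i-\mu(\sigma))\,y(\sigma)=\sum_{\sigma\text{ even}}(\nu_i+\mu(\sigma))\,y(\sigma)>0.
\end{equation}
Using $C_i$ and $C_{ij}$, we see that no vertex meets exactly three or exactly one of the reversed edges. So these edges form the empty graph, a $4$-cycle or a triangle.

Relabelings that preserve $\{\beta_1,\dots,\beta_4\}$ can move any $\delta_{ij}$ or $\alpha_i$ to the identity: use multiplication by the $\delta_{ij}$, and $\sigma\mapsto\pi\sigma\pi'$ with $\pi,\pi'$ odd and $\pi\pi'=\alpha_1$. By the list of cosets, the choice $\delta_{ij}$ exchanges $\tau$ and $\gamma$ on the $4$-cycle that avoids $ij$ and $kl$. The choice $\alpha_i$ does so on the triangle that avoids $i$. One of these removes all reversed edges.

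\emph{Step 4: $e>0$.}
Read indices modulo $4$ and put $m_i=\mu(\tau_{i,i+1})$. Insert \eqref{values} into \eqref{both} for $C_{i,i+1}$ and drop positive terms. This gives
\[(\nu_i-m_i)(e+\theta_i+\varphi_{i,i+1})>\big(m_i+\mu(\alpha_{i+1})\big)\theta_{i+1}+\frac{\nu_i}{m_{i-1}}(\nu_{i-1}-m_{i-1})\varphi_{i-1,i}.\]
Since $\prod m_i<\prod\nu_i=\prod\mu(\alpha_i)$, there are $\lambda_i>0$ with $m_{i-1}\le\nu_i\lambda_i/\lambda_{i-1}\le m_{i-1}+\mu(\alpha_i)$. Summing with these weights leaves $e\sum\lambda_i(\nu_i-m_i)>0$.

\emph{Step 5: passing to the limit.}
Approximate $y$ by generic functions with minimum zero. After relabeling, we obtain $e\ge0$ and a minimizer $U\in O(4)$ with $\mu(\beta_i)\le0$ and $\mu\ge0$ elsewhere.

Suppose an entry of $U$ vanishes. Then some $\mu(\beta_i)=0$, and \eqref{balance} makes $\mu$ vanish on the four cosets containing $\beta_i$. By \eqref{minors}, all four entries along $\beta_i$ vanish. These cosets contain $\id$ and every $\alpha$ and $\delta$. So if $\mu(\beta_j)<0$, then by \eqref{balance} some odd $\sigma$ in a coset with $\beta_j$ has $\mu(\sigma)>0$. The permutations $\sigma$ and $\beta_j$ differ in two rows, whose supports share only two columns. Orthogonality of these rows gives $\mu(\sigma)\mu(\beta_j)>0$, which is impossible. Thus $\mu\ge0$ and $y(U)>0$, a contradiction.

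So no entry vanishes. Finally $e\neq0$, since otherwise $y(U)\ge\theta_1u_{11}^2>0$.
\end{proof}

\begin{lemma}\label{shift}
If $y$ is violating, then $\hat y=y-\min_Uy(U)$ is balanced without relabeling.
\end{lemma}

\begin{proof}
Let $E'$ play the role of $E$ in a labeling that makes $\hat y$ balanced. Then $y$ is violating in that labeling too, so $E(U)<0$ and $E'(U)<0$ at a minimizer $U$. The minor coordinates of $E'$ are nonnegative, so its coefficient $e'$ of $E$ is positive and $E'\ge e'E$. Both functions have thirteen zeros, so their zeros coincide and $E'=E$. This function determines the set $\{\beta_1,\dots,\beta_4\}$ and the coordinate $e$.
\end{proof}

For a balanced function we write $w(\sigma)=|\mu(\sigma)|y(\sigma)$ and $N_i=w(\beta_i)$. Equation \eqref{balance} says that $N_i$ is the sum of the other five values of $w$ on any coset containing $\beta_i$. For any relation among permutation matrices, the ratio of the products over its two sides is the same for $w$ as for $y$.

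\begin{lemma}\label{ineq}
If $y$ is violating and $e=1$, then
\begin{itemize}
\item[a.] $\kappa_{13}\kappa_{14}<1$,
\item[b.] $(\varphi_{12}-1)\theta_1\theta_2<1+\theta_1+\theta_2+\varphi_{12}$,
\item[c.] $4\theta_1\kappa_{12}\varphi_{12}<1+\theta_1+\varphi_{12}$.
\end{itemize}
\end{lemma}

\begin{proof}
In each part, set the minor coordinates that do not appear to zero, and let $y_s$ be this function with $e=s$. The positive $s$ for which $y_s$ is violating form an interval $(s_0,\infty)$ with $s_0<1$. We apply Lemma \ref{shift} to $y_s$. Write $\hat y=y_s+d$, so that $d\to0$ as $s\downarrow s_0$, and abbreviate $\varphi=\varphi_{12}$.

For (a), use $\tau_{12}+\tau_{34}+\delta_{13}+\delta_{14}=\sum\beta_i$. The values of $w$ on the left are at most $N_1,N_3,N_2,N_4$ in turn. Hence $\kappa_{13}\kappa_{14}\le(s+d)^2$.

For (b), use $\gamma_{12}+\tau_{12}=\beta_1+\beta_2$ and $\gamma_{12}+\alpha_1+\alpha_2+\tau_{34}=\sum\beta_i$. We have
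\[\frac{w(\gamma_{12})w(\tau_{12})}{N_1N_2}+\frac{w(\gamma_{12})w(\alpha_1)w(\alpha_2)w(\tau_{34})}{N_1N_2N_3N_4}\le\frac{w(\tau_{12})+w(\alpha_1)}{N_2}\le1.\]
Replace $w$ by $\hat y$, noting that $\hat y(\tau_{34})=\hat y(\beta_3)=\hat y(\beta_4)=s+d$. Clear denominators and let $s\downarrow s_0$. The result is $\varphi\theta_1\theta_2\le s_0\big(s_0(s_0+\theta_1+\theta_2+\varphi)+\theta_1\theta_2\big)$.

For (c), we have
\[\frac{w(\tau_{12})}{N_2}\ge\frac{w(\tau_{12})w(\gamma_{12})}{N_1N_2}=\frac{\hat y(\tau_{12})\hat y(\gamma_{12})}{\hat y(\beta_1)\hat y(\beta_2)}\ge\frac{\hat y(\gamma_{12})}{\hat y(\beta_2)}=1-\frac{s}{\hat y(\beta_2)}.\]
The coset $C_{21}$ then gives $4w(\alpha_1)w(\delta_{12})/N_2^2\le s^2/\hat y(\beta_2)^2$. Now the relation $\alpha_1+\delta_{12}+\gamma_{12}+\tau_{23}+\tau_{24}=\beta_1+2\beta_2+\beta_3+\beta_4$ yields $4\theta_1\kappa_{12}\varphi\le s^2(s+\theta_1+\varphi+d)$.

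In all three parts the claim follows from $s_0<1$.
\end{proof}

\begin{proposition}\label{negative}
If $y$ is violating, then $n_-(y)\ge4$.
\end{proposition}

\begin{proof}
For a balanced function, consider the form
\[G(x)=\sum_iY_ix_i^2-\sum_{i<j}\frac{\varphi_{ij}Y_{ij}}{\varphi_{ij}+Y_{ij}}(x_i+x_j)^2.\]
Given $x\in\R^4$, let $K$ have $s_{ij}=\varphi_{ij}(x_i+x_j)/(\varphi_{ij}+Y_{ij})$. Dropping the even permutations other than the $\beta_i$ shows that $q(K)\le-G(x)$. So it suffices to prove that $G$ is positive definite for $\hat y$.

Add \eqref{balance} over the four cosets containing $\beta_i$ to get $\sum_j(w(\tau_{ij})+w(\gamma_{ij}))<2N_i$. Since $w(\tau_{ij})w(\gamma_{ij})=\varphi_{ij}Y_{ij}\nu_i\nu_j$, it follows that
\begin{equation}\label{perron}
\sum_{j\ne i}\sqrt{\varphi_{ij}Y_{ij}}\sqrt{\nu_j}<Y_i\sqrt{\nu_i}.
\end{equation}
For $\hat E=E+d$ we have $\varphi_{ij}=d$ and $Y_i=Y_{ij}=1+d$. Then \eqref{perron} gives $d<1/8$, so $G\ge(1-5d)|x|^2$ is positive definite. The segment from $E$ to $y$ consists of violating functions. By Lemma \ref{shift} and continuity, it remains to show that $G$ is never semidefinite and singular for a balanced function.

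If it were, the Perron--Frobenius theorem would give a null vector $x>0$. Put $F_{ij}=x_i+x_j-s_{ij}$. Then $\varphi_{ij}F_{ij}=Y_{ij}s_{ij}$, so $F_{ij}>s_{ij}$. The null vector equation is $Y_ix_i=\sum_j\varphi_{ij}F_{ij}$, that is,
\[\sum_{j\neq i}\varphi_{ij}(F_{ij}-x_i)=(e+\theta_i)x_i.\]
Suppose $s_{ij}>x_i$ for some pair, and choose one with $x_i$ least. Then $\varphi_{ij}(F_{ij}-x_i)>(Y_{ij}-\varphi_{ij})x_i>(e+\theta_i)x_i$. So $F_{ik}<x_i$ for some $k$. This gives $x_k<s_{ik}<F_{ik}<x_i$, against the choice of $i$.

Hence $s_{ij}\le\min(x_i,x_j)$ for all pairs, and so $s_{ij}F_{ij}\le x_ix_j$. It follows that $Y_i\sqrt{x_i}\le\sum_j\sqrt{\varphi_{ij}Y_{ij}}\sqrt{x_j}$. This contradicts \eqref{perron} at an index maximizing $x_i/\nu_i$.
\end{proof}

\section{The Sparse Case}\label{sparse}

In this section $e=1$ and the minor coordinates are nonnegative. Consider seven \emph{points} $p$ with masses $y_p$: the indices $i$ with masses $\theta_i$, and the three symbols $[ij]=[kl]$ with masses $\kappa_{ij}$. The \emph{line} $ij$ is $\{i,j,[ij]\}$. A point is \emph{occupied} if its mass is positive. For vectors $v$ supported on the occupied points, define
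\[h_y(v)=\sum_{y_p>0}\frac{v_p^2}{y_p}+\sum_i\frac{v_i^2}{Y_i}+\frac{(\sum_pv_p)^2}{Y_0}-\sum_{i<j}\frac{V_{ij}^2}{Y_{ij}},\qquad V_{ij}=v_i+v_j+v_{[ij]}.\]
We write $h_y>0$ if this form is positive definite.

\begin{lemma}\label{dual}
If $h_y>0$, then $n_+(y)\ge5$.
\end{lemma}

\begin{proof}
For additive $K$, put $v_i=\theta_iu_i$ and $v_{[ij]}=\kappa_{ij}K(\delta_{ij})$. Impose the five linear conditions $Y_ix_i=v_i$ and $Y_0c=\sum v_p$. Let $\tilde v\in\V$ have the $v_p$ as its coordinates $\theta,\kappa$, and all other coordinates zero. Then $\tilde v=Ky$ on even permutations. Since $\sum\sgn\cdot\tilde vK=0$, we get $\sum_{\text{even}}yK^2=\sum V_{ij}s_{ij}$. Dropping the $4$-cycles from $q_y$ gives
\[q_y(K)\ge\sum_{i<j}Y_{ij}(s_{ij}-V_{ij}/Y_{ij})^2+h_y(v).\]
The right side vanishes only for $K=0$. So $q_y$ is positive definite on a space of dimension at least $10-5$.
\end{proof}

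\begin{lemma}\label{delete}
Let $y'$ be obtained from $y$ by setting one of the following coordinates to zero:
\begin{itemize}
\item[a.] $\varphi_{ij}$, if the line $ij$ has at most one occupied point;
\item[b.] $\kappa_{ij}$, if it is the only nonzero $\kappa$ and $\varphi_{ij}=\varphi_{kl}=0$;
\item[c.] $\theta_i$, if all $\varphi_{ij}$ vanish and some line through $i$ has no other occupied point.
\end{itemize}
If $h_{y'}>0$, then $h_y>0$.
\end{lemma}

\begin{proof}
In (a), if neither $i$ nor $j$ is occupied, then only the term of the line $ij$ changes and $h_y\ge h_{y'}$. If $i$ is occupied, the same inequality holds because $Y_i'\ge Y'_{ij}$ and $\frac1M-\frac1{M+\varphi_{ij}}$ decreases with $M$.

In (b) and (c), let the point have mass $m$ and $v_p=mu$. In (c), the term $v_i^2/Y_i$ cancels the term of the line with no other occupied point. In both cases two lines remain through the point. Write their sums as $V_r+mu$ and their denominators as $M_r+m$, for $r=1,2$. Then $Y_0=M_1+M_2+m$, and
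\[h_y-h_{y'}=D(M_1,V_1)+D(M_2,V_2)-D(M_1+M_2,V_1+V_2),\qquad D(M,V)=\frac{m(V-Mu)^2}{M(M+m)}.\]
Since $M(M+m)$ is strictly superadditive in $M$, this is nonnegative by the Cauchy--Schwarz inequality. It is positive when $V_1=V_2=0$ and $u\ne0$.
\end{proof}

\begin{lemma}\label{kappa}
If $y$ is violating, all $\varphi_{ij}$ vanish and $\kappa_{12}=0$, then $h_y>0$.
\end{lemma}

\begin{proof}
Put $m_i=\theta_i+\frac12$, $m_{[ij]}=\kappa_{ij}$ and $v_p=m_pz_p$. For occupied $i$ we have $\frac1{\theta_i}+\frac1{1+\theta_i}>\frac2{m_i}$. Also $Y_{ij}$ is the sum of the $m_p$ on its line, and $Y_0=\sum m_p$. Lagrange's identity therefore gives
\[h_y(v)\ge\sum_{\{p,p'\}}m_pm_{p'}\Big(\frac1{Y(p,p')}-\frac1{Y_0}\Big)(z_p-z_{p'})^2,\]
with strict inequality unless all $v_i=0$. Here $Y(p,p')=Y_{ij}$ if both points lie on the line $ij$, and $Y(p,p')=\infty$ if there is no such line. Only the pair $[13],[14]$ can contribute a negative term. So we may assume that $\kappa=\kappa_{13}$ and $\kappa'=\kappa_{14}$ are both positive.

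Write $Y(i,[13])=\kappa+X_i$ and $Y(i,[14])=\kappa'+X_i'$, and put $S=\sum m_i\ge2$. Then $1\le X_i,X_i'\le S-1$. The two terms joining $i$ to $[13]$ and $[14]$ add up to at least $m_i/D_i$ times the absolute value of the negative term, where
\[D_i=\frac{\kappa'(\kappa+X_i)}{\kappa'+S-X_i}+\frac{\kappa(\kappa'+X_i')}{\kappa+S-X_i'}.\]
By Lemma \ref{ineq}(a), $\kappa\kappa'<1$. So there is $\lambda$ with $\frac{\kappa'}{1+\kappa'}\le\lambda$ and $\frac{\kappa}{1+\kappa}\le1-\lambda$, and then $D_i<1+\lambda X_i+(1-\lambda)X_i'$. Moreover $\sum m_iX_i=X_1^2+(S-X_1)^2\le S^2-S$, and likewise for $X'$. Hence $\sum m_iD_i<S^2$, and the Cauchy--Schwarz inequality gives $\sum m_i/D_i>1$. The lemma follows.
\end{proof}

\begin{lemma}\label{line}
If $y$ is violating and all minor coordinates other than $\theta_1,\theta_2$, $\kappa=\kappa_{12}$ and $\varphi=\varphi_{12}$ vanish, then $h_y>0$.
\end{lemma}

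\begin{proof}
Put $\varepsilon=\varphi-1$, $\psi=\varphi+1$ and $m=\psi+\theta_1+\theta_2$. Then
\[h_y(v)=\sum_{y_p>0}\frac{v_p^2}{R_p}+\frac{\varepsilon V_{12}^2}{Y_0Y_{12}},\qquad R_i=\frac{\theta_i(1+\theta_i)Y_i}{\psi-\varepsilon\theta_i},\qquad R_{[12]}=\kappa(1+\kappa).\]
If $\varepsilon\le0$, then $|\varepsilon|R_p\le y_pY_{12}$ and $\sum y_p<Y_0$, so the Cauchy--Schwarz inequality applies. If $\varepsilon>0$ and $\varepsilon\theta_i<\psi$ for both $i$, all coefficients are positive. So assume $\varepsilon\theta_1\ge\psi$. In particular $\theta_1>1$.

Keep $\theta_1$ and $\varphi$ fixed. By Lemma \ref{ineq}, neither $(\theta_2,\kappa)=(Y_1/(\varepsilon\theta_1-1),0)$ nor $(\theta_2,\kappa)=(0,Y_1/(4\varphi\theta_1))$ gives a violating function. The same is true of anything that dominates a convex combination of them. Therefore
\[D:=m-\varepsilon\theta_1\theta_2=Y_1-\theta_2(\varepsilon\theta_1-1)>4\kappa\varphi\theta_1.\]
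It follows that $\theta_2<Y_1/(\varepsilon\theta_1-1)\le\psi/\varepsilon$, so only the coefficient of $v_1^2$ can fail to be positive. If it is zero we are done. If it is negative, then $h_y>0$ exactly when $\varepsilon\sum R_p+Y_0Y_{12}<0$. Expanding gives
\[-\varepsilon\sum_pR_p-Y_0Y_{12}=\frac{2D(\psi m-\varepsilon\theta_1\theta_2)}{(\varepsilon\theta_1-\psi)(\psi-\varepsilon\theta_2)}-\kappa(2m+\varphi\kappa).\]
Since $m\ge\theta_1$, the fraction is at least $2Dm/(\varphi\theta_1)>8\kappa m$. Also $\varphi\kappa<D\le m$. So the right side is positive.
\end{proof}

Call $y$ \emph{exceptional} if, up to a permutation of the indices, its nonzero minor coordinates are exactly
\[\text{(I)}\ \ \theta_1,\theta_2,\theta_3,\varphi_{12},\varphi_{13}\qquad\text{or}\qquad\text{(II)}\ \ \theta_1,\theta_2,\theta_3,\varphi_{12},\kappa_{12}.\]

\begin{proposition}\label{sparsecase}
Let $y$ be violating. Then $h_y>0$ in each of the following cases.
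\begin{itemize}
\item[a.] At most three $\theta_i$ and at most two of the nine coordinates $\kappa,\varphi$ are nonzero, and $y$ is not exceptional.
\item[b.] At most two $\theta_i$ are nonzero.
\end{itemize}
\end{proposition}

\begin{proof}
For (a), Lemma \ref{delete}(a) lets us assume that each line with $\varphi_{ij}>0$ has at least two occupied points. If there is no such line, use Lemma \ref{kappa}. If there are two, then $y$ has type (I). Suppose there is one, say $12$. Delete $\kappa_{13}$ or $\kappa_{14}$ by Lemma \ref{delete}(b). Unless $y$ has type (II), we can then delete $\theta_3$ and $\theta_4$ by Lemma \ref{delete}(c). Now use Lemma \ref{line}.

For (b), suppose $h_y(v)\le0$ with $v\ne0$, and fix $U$ with $y(U)<0$. Put $z_p=v_p/y_p$ at occupied points and $z_p=0$ elsewhere. Put $x_i=v_i/Y_i$, $c=\sum v_p/Y_0$ and $s_{ij}=V_{ij}/Y_{ij}$. Let $\kappa',\varphi'\ge0$ vary, and define $y'$ by $e'=1$ and
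\[\theta_i'=\theta_i\,\frac{1+\sum_j\varphi'_{ij}}{1+\sum_j\varphi_{ij}}.\]
With $v'_p=y'_pz_p$ we have $v_i'=x_iY_i'$. The expression
\[\Lambda=\sum y_p'z_p^2+\sum Y_i'x_i^2+Y_0'c^2+\sum(Y'_{ij}s_{ij}^2-2s_{ij}V'_{ij})\]
is affine in $(\kappa',\varphi')$. The two equations $\Lambda=h_y(v)$ and $\sum v'_p=cY_0'$ define a polyhedron containing $y$. On it, $h_{y'}(v')\le\Lambda\le0$. Also $v'\ne0$, since otherwise $\Lambda\le0$ would force $x=s=0$ and hence $v=0$.

The affine function $y'(U)$ is bounded below by $E(U)$, so it attains its minimum at a vertex. There $y'$ is violating and at most two of $\kappa',\varphi'$ are nonzero. This contradicts (a).
\end{proof}

\section{The General Case}\label{general}

Three configurations require the form $q_y$ itself. We keep $e=1$ and write $\rho_i=1+\theta_i$.

\begin{lemma}\label{fourtheta}
If $y$ is violating and all coordinates $\kappa,\varphi$ other than $\varphi_{12}$ vanish, then $n_+(y)\ge5$.
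\end{lemma}

\begin{proof}
Take $c=0$ and write $(a,a',b,b')=(s_{13},s_{24},s_{14},s_{23})$. Put $p=s_{12}-x_1$, $p'=s_{12}-x_2$ and $F=K(\gamma_{12})$. The terms of \eqref{q} that involve $s_{12},x_1,x_2$ are
\[2Y_{12}pp'-2\theta_1p(a+b-F)-2\theta_2p'(a'+b'-F)-F^2.\]
Completing the product in $p,p'$ splits off a hyperbolic plane and leaves $-2\frac{\theta_1\theta_2}{Y_{12}}(a+b-F)(a'+b'-F)-F^2$. Do the same for the pair $34$, with $F'=K(\gamma_{34})$. The only constraint is $F+F'=P+Q$, where $P=a+a'$ and $Q=b+b'$.

Restrict to $F=F'$, and define $u,v$ by $a-a'=u+v$ and $b-b'=u-v$. The remaining form is
\[\Big(1+\frac{2\theta_1\theta_2}{Y_{12}}\Big)u^2+\Big(1+\frac{2\theta_3\theta_4}{Y_{34}}\Big)v^2-PQ-2(\theta_1ab+\theta_2a'b'+\theta_3ab'+\theta_4a'b).\]
The coefficient of $PQ$ is $-Y_0/2$. Completing this product splits off a third hyperbolic plane and leaves
\[\frac2{Y_0}\Big(\rho_3\rho_4+\theta_1\theta_2\frac{Y_0-Y_{12}}{Y_{12}}\Big)u^2+\frac2{Y_0}\Big(\rho_1\rho_2+\theta_3\theta_4\frac{Y_0-Y_{34}}{Y_{34}}\Big)v^2.\]
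We have $Y_0>Y_{34}$ and $Y_0-Y_{12}\ge1-\varphi_{12}$. By Lemma \ref{ineq}(b), both coefficients are positive.
\end{proof}

\begin{lemma}\label{exceptional}
Let $y$ be exceptional. There is no $K$ in the kernel of $q_y$ for which each of the five nonzero minor coordinates contributes a negative term to \eqref{q}.
\end{lemma}

\begin{proof}
Suppose there is. Add a constant to $K$ so that $Ky\in\V$ has coordinate $e$ equal to zero. Then \eqref{values}, applied to $Ky$, gives
\begin{equation}\label{kernel}
\begin{gathered}
Y_0c=\sum\theta_iu_i+\kappa_{12}K(\delta_{12}),\qquad Y_ix_i=\theta_iu_i+\sum_j\varphi_{ij}K(\gamma_{ij}),\\
Y_{ij}s_{ij}=\theta_iu_i+\theta_ju_j+\kappa_{ij}K(\delta_{ij})+\varphi_{ij}K(\gamma_{ij}).
\end{gathered}
\end{equation}
Here $K(\gamma_{ij})=x_i+x_j-s_{ij}$ and $K(\delta_{12})=s_{12}+t_{34}$. In particular $x_4=0$. Put $a_i=s_{i4}$ and $r_i=u_i-a_i$. Whenever $\kappa_{i4}=0$, we have $a_i=\theta_ir_i$, $u_i=\rho_ir_i$ and $\theta_iu_i=\rho_ia_i$. By hypothesis $H_1,H_2,H_3>0$.

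\emph{Type (I).} Let $\{j,k\}=\{2,3\}$, and put
\[t=t_{23},\quad p_j=s_{1j}-x_1,\quad q_j=a_j-x_j,\quad d_j=u_j-s_{23},\quad z=x_1-a_1.\]
By \eqref{H}, $s_{1j}-x_j=r_j-t$ and $t_{1j}=r_1-p_k=d_j-q_j$. Together with $\sum s=\sum x+2c$, this gives
\[z=s_{23}+d_2+d_3,\qquad\rho_1r_1=u_1=-t-q_2-q_3.\]
The equations \eqref{kernel} for $x_j$, $s_{23}$, $x_1$ and $c$ become
\begin{gather*}
\rho_jq_j=\varphi_{1j}p_j,\qquad s_{23}=\theta_2d_2+\theta_3d_3,\qquad\rho_1z=\sum_j\varphi_{1j}(t-r_j),\\
\rho_1(z+p_2+p_3)+q_2+q_3=(\theta_2+\theta_3)t.
\end{gather*}
The hypothesis on $\varphi_{1j}$ says that $p_j$, $q_j$ and $t-r_j$ are nonzero with one sign. Since $H_j=d_jt-q_j(t-r_j)>0$, we get $d_jt>0$. Replacing $K$ by $-K$ if needed, assume $t>0$. Then $d_j>0$ and $0<a_j<u_j<z$.

If $q_2,q_3<0$, the equation for $x_1$ gives $z<0$. If $q_j>0>q_k$, then $r_1=d_k-q_k+p_j>-q_k$, while $\rho_1r_1<-q_k$. Both are impossible, so $q_2,q_3>0$ and $r_1<0$. Now $H_j>0$ gives $q_jr_j>(p_k-r_1)t>|r_1|t$. Hence
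\[|r_1|(\theta_2+\theta_3)t<q_2a_2+q_3a_3<(q_2+q_3)z.\]
By the equation for $c$, the left side exceeds $\rho_1|r_1|z=(t+q_2+q_3)z$. This is a contradiction.

\emph{Type (II).} Put $\kappa=\kappa_{12}$, $\varphi=\varphi_{12}$, $t=t_{12}$ and $t'=t_{34}$. After changing the sign of $K$ and exchanging the indices $1,2$ if needed, the hypotheses on $\kappa$ and $\varphi$ say that $t$, $t'$, $X=x_1-s_{12}$ and $Z=s_{12}-x_2$ are positive. Put $q_1=a_1-x_1$, $q_2=x_2-a_2$ and $p=s_{34}-x_3$. The equations \eqref{kernel} for $x_1,x_2,s_{34},s_{12}$ become
\[\rho_1q_1=\varphi Z,\qquad\rho_2q_2=\varphi X,\qquad\rho_3p=\kappa t,\qquad\kappa t'=\rho_2Z-\theta_1X-x_1.\]
So $q_1,q_2,p>0$. From \eqref{H} and $\sum s=\sum x+2c$ we get
\[t_{13}=r_1+X,\quad t_{23}=r_2-Z,\quad u_1-s_{13}=q_1+t,\quad s_{23}-u_2=q_2-t,\quad u_1+u_2+p=s_{12}.\]

We first determine some signs. If $a_2\ge0$, then $u_2\ge0$ and $u_1\ge a_1>s_{12}$, against the last equation. So $r_2<0$ and $t_{23}<0$. Next $t_{13}>0$: this is clear if $r_1\ge0$, and follows from $H_1=q_1r_1+tt_{13}>0$ otherwise.

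Apply \eqref{H} to $H_3>0$, first with $l=4$ and then with $l=1$. This gives $x_3<s_{34}<u_3$ and then $x_3<s_{13}<u_3$. Thus
\[d:=u_3-s_{13}=t_{23}+p=q_2-u_1\]
is positive. The equation for $s_{13}$ reads $\rho_1(s_{13}-a_1)=\theta_3d$. So $r_1>q_1+t$ and $a_1>0$. It follows that
\[q_2>u_1>q_1+t,\qquad-a_2=q_2-x_2>u_1-x_2>t+X.\]

Finally, we estimate $\kappa tt'$ in two ways. The equation for $s_{23}$ reads $\rho_3(x_3-s_{23})=\theta_2(q_2-t)$, and $x_3-s_{23}=t'-d<t'$. So $\rho_3t'>\theta_2q_1$. Also $p=d-t_{23}>-r_2$. Therefore
\[\kappa tt'=\rho_3pt'>-a_2q_1>q_1(t+X).\]
On the other hand, $\rho_2Z=\rho_1Xq_1/q_2$ and $-x_1<q_1$. Hence $\kappa t'<Xq_1/q_2+q_1<q_1(t+X)/t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Subtract a constant so that $\min_\sigma y(\sigma)=0$, and apply Proposition \ref{balanced} to $y-\min_Uy(U)$. After relabeling and scaling, $y$ is violating with $e=1$. By Proposition \ref{negative}, it remains to prove $n_+(y)\ge5$. Suppose not.

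Fix $U$ with $y(U)<0$. For each minor coordinate, choose a price slightly larger than the corresponding squared minor of $U$ divided by $|E(U)|$. The \emph{cost} of a function is the sum of its minor coordinates times their prices. We may assume that $y$ has cost less than $1$. Every function with $e=1$, nonnegative minor coordinates and cost at most $1$ is violating. Those with $n_+\le4$ form a compact set. Replace $y$ by one of least cost, chosen among these to maximize the sum of the squared coordinates. Since $n_+(E)=5$, we have $y\ne E$.

The other points of the segment from $E$ to $y$ have $n_+\ge5$, so $n_-(y)\le4$. Hence $q_y$ has a nonconstant kernel vector $K$. By Proposition \ref{negative}, it is negative definite on a four-dimensional space $W_0$. Put $W=W_0\oplus\R K$. Let $T$ be the space of $y'\in\V$ with $e'=0$ whose minor coordinates vanish wherever those of $y$ do.

Suppose $y'\in T$ is nonzero and the bilinear form $q_{y'}(K,\cdot)$ vanishes on $W$. Then $q_{y\pm sy'}\le0$ on $W$ for small $s$, so $n_+(y\pm sy')\le4$. This contradicts the choice of $y$. Thus $y'\mapsto q_{y'}(K,\cdot)|_W$ is injective on $T$, and $y$ has at most five nonzero minor coordinates.

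If all four $\theta_i$ are nonzero, then Lemma \ref{fourtheta}, or Lemmas \ref{kappa} and \ref{dual}, give $n_+(y)\ge5$. Otherwise Proposition \ref{sparsecase} and Lemma \ref{dual} give the same, unless $y$ is exceptional.

So $y$ is exceptional and $\dim T=5$. The injective map above is then onto, so the linear functional $y'\mapsto q_{y'}(K)$ is nonzero on $T$. If $q_{y'}(K)<0$, then $q_{y+sy'}$ is negative definite on $W$ for small $s>0$, so the cost of $y'$ is nonnegative. The functional is therefore a negative multiple of the cost. This says that each nonzero minor coordinate contributes a negative term to $q_y(K)$, contrary to Lemma \ref{exceptional}.
\end{proof}

\section{Determinantal Quartics}\label{quartics}

Let $\circ$ denote the entrywise product. For $Z\in\C^{4\times4}$, put $z(\sigma)=\prod_iZ_{i\sigma(i)}$, so that $z(U)=\det(Z\circ U)/\det U$. The next lemma uses the small rank of the Hessian of the determinant at a singular matrix, an idea familiar from Mignon and Ressayre \cite{MR}.

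\begin{lemma}\label{rank}
If $Z$ has rank at most two, then $z\in\V\otimes\C$ and $q_z$ has rank at most four.
\end{lemma}

\begin{proof}
The $3\times3$ minors of $Z$ vanish, which gives the first claim. The number $-q_z(K)/2$ is the coefficient of $s^2$ in $\det(Z_{ij}\exp(sK_{ij}))$. Multiply on both sides by matrices of determinant one to bring $Z$ to the form $Z_0\oplus0$, with $2\times2$ blocks. The coefficient is then $\det Z_0$ times the determinant of a $2\times2$ matrix linear in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A=\operatorname{diag}(a_i)$ and $B=U\operatorname{diag}(b_j)U^*$. The matrix $L=(L_{ij})$ has rank at most two at every point, and
\[f_{A,B}=\frac{\det(L\circ U)}{\det U}=\sum_\sigma\mu(\sigma)f_\sigma.\]
At a real point, $\sigma\mapsto f_\sigma$ is a Saxl function. So $f_{A,B}$ is real and equals $\sum\operatorname{Re}\mu(\sigma)f_\sigma$.

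Assume first that $g$ defines a smooth projective cubic $\Gamma$ and that the eight eigenvalues are distinct. Suppose the conclusion fails. Then a real linear functional on quartics, vanishing on all products $\ell g$, strictly separates $f_{A,B}$ from the $f_\sigma$. Its values $y(\sigma)$ on the $f_\sigma$ satisfy $y(U)<\min_\sigma y(\sigma)$.

A quartic that vanishes on $\Gamma$ is divisible by $g$. So $y$ lies in the complex span $\mathcal Z$ of the functions $z_p:\sigma\mapsto f_\sigma(p)$, where $p$ runs over the affine complex points of $\Gamma$. By Lemma \ref{rank}, $y\in\V$. Each $f_\sigma$ vanishes at the eight eigenvalues, so on $\Gamma$ it is a section of one fixed line bundle of degree $12-8=4$. The Riemann--Roch theorem gives $\dim\mathcal Z\le4$.

The secant lines of an irreducible curve that spans a projective space of dimension at most three are dense in that space. So the functions $\lambda z_p+\lambda'z_{p'}$ are dense in $\mathcal Z$. By Lemma \ref{rank}, $q_y$ has rank at most eight. This contradicts Theorem \ref{criterion}.

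In general, approximate $g$ by real polynomials defining smooth projective cubics. The gradient condition lets us move the eigenvalues to nearby distinct points of these cubics, keeping $U$ fixed. The weights are bounded, and hence so are the affine functions $\ell$. A convergent subsequence gives the result.
\end{proof}

\begin{corollary}\label{four}
The inclusion \eqref{mdo} holds for $n=4$.
\end{corollary}

\begin{proof}
Take $Z_{ij}=a_i+b_j$, so that $z(U)=\det(A+B)$. For $\omega\in\C$ and $y=\operatorname{Re}(\omega z)$, the form $q_y$ has rank at most eight by Lemma \ref{rank}. Theorem \ref{criterion} gives $y(U)\ge\min_\sigma y(\sigma)$ for every $\omega$.
\end{proof}

\section{Conclusion}

In order four, a linear inequality that holds for the squared minors of permutation matrices holds for all unitary matrices whenever its form $q_y$ is degenerate. This gives common permutation weights along a plane cubic through the eigenvalues. It extends Drury's theorem on characteristic polynomials in this order, and it contains the order four case of the Marcus--de Oliveira conjecture.

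We have not settled that conjecture for any $n\ge5$, and our argument depends on the list of sign patterns and cosets of $S_4$. The statement of Theorem \ref{main} makes sense in every order, provided the $2n$ eigenvalues lie on a cubic. We do not know whether it remains true, even in the conic case of Corollary \ref{conic}.

\end{document}
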